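\documentclass[12pt]{article}

\usepackage[english]{babel}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\DeclareMathOperator{\Div}{div}

\title{A short proof of unique solvability and stability for the Garcke--Hinze--Kahle
discretization of two-phase flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Garcke, Hinze and Kahle showed that their scheme for two-phase flow with different densities is
uniquely solvable and energy stable for every step size. A shorter and more elementary proof is
given. In a suitable Hilbert space one time step reads $u+Su+\nabla j(u)=0$ with $S$ skew and $j$
convex, and this equation is solved by a contraction. The same argument covers the time discrete
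and the fully discrete scheme. It uses neither Brouwer's theorem, nor the Browder--Minty theorem,
nor a Galerkin limit. The accompanying claim of $H^2$ regularity is shown to need additional
hypotheses and is proved in a corrected form.
\end{abstract}

\section*{Introduction}
This note concerns a discretization of the model of Abels, Garcke and Gr\"un \cite{AGG},
\begin{align*}
  \rho\partial_t v+((\rho v+J)\cdot\nabla)v-\Div(2\eta Dv)+\nabla p&=\mu\nabla\varphi+\rho g,\\
  \Div v&=0,\\
  \partial_t\varphi+v\cdot\nabla\varphi-\Div(m\nabla\mu)&=0,\\
  -\sigma\epsilon\Delta\varphi+F'(\varphi)-\mu&=0,
\end{align*}
with $J=-\rho'(\varphi)m\nabla\mu$ and $Dv=\frac12(\nabla v+(\nabla v)^t)$. The unknowns are the
velocity $v$, the pressure $p$, the phase field $\varphi$ and the chemical potential $\mu$. On the
boundary, $v$ and the normal derivatives of $\varphi$ and $\mu$ vanish. The density $\rho$, the
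viscosity $\eta$, the mobility $m$ and the free energy $F$ are functions of $\varphi$, while
$g$ is gravity and $\sigma,\epsilon>0$ are constants.

Garcke, Hinze and Kahle \cite{GHK} introduced a scheme for this model whose only nonlinear term
comes from the convex part of $F$. Their main result is that each step, with or without
discretization in space, has exactly one solution, and that this solution satisfies an energy
inequality \cite[Thms.~2--7]{GHK}. For finite elements they obtain existence from a corollary of
Brouwer's theorem. For the time discrete system they refine the mesh, derive uniform bounds and
pass to a weak limit. Uniqueness is proved separately.

For related schemes without convection in the momentum equation, a time step is a convex
minimization problem, see \cite{Wise}. Convection destroys the symmetry that this requires. Han
and Wang \cite{HW} therefore eliminate $\varphi$ and $v$ by two solution operators, verify that the
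remaining operator in $\mu$ is bounded, continuous, monotone and coercive, and apply the
Browder--Minty theorem. That theorem is also the tool in \cite{LR} and \cite{GWXZ}, and its usual
proof again consists of Brouwer's theorem and a Galerkin limit. Brouwer's theorem is used directly
in \cite{GW}, and the Leray--Schauder principle is used for other time discretizations of the
present model in \cite{ADG,HKW}.

We show that for the scheme of \cite{GHK} the contraction principle is enough. No unknown is
eliminated. The symmetric part of the linear terms serves as inner product, all couplings are
collected in one skew form, and the rest is the derivative of a convex functional. The contraction
argument for such problems is classical. It goes back to Lions and Stampacchia \cite{LS}, see also
\cite[Ch.~I, Sec.~4]{Glowinski}, and we give it in full. The pairing of equations and test
functions is the one from \cite{GHK}. Our contribution is the reduction of the coupled step to this
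form, for any conforming spaces and without assuming conservation of mass.

Section~\ref{sec:scheme} states both schemes in a common form. Section~\ref{sec:main} contains the
whole proof of existence, uniqueness and the energy inequalities. Section~\ref{sec:reg} treats the
additional claim of $H^2$ regularity in \cite[Thm.~6]{GHK}. It is false under the hypotheses printed
there, and we prove a version that includes the one stated later in \cite{GHKcontrol}. The
initialization step, the error estimator and the computations of \cite{GHK} are not revisited.

\section*{Notation and assumptions}
Throughout, $\Omega\subset\mathbb R^n$, $n\in\{2,3\}$, is a bounded Lipschitz domain and
$g\in L^2(\Omega)^n$. We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the inner product and the norm
of $L^2(\Omega)$, and set
\begin{align*}
  a(b,v,w)&=\tfrac12((b\cdot\nabla)v,w)-\tfrac12((b\cdot\nabla)w,v),&
  E(\psi)&=\int_\Omega\frac{\sigma\epsilon}{2}|\nabla\psi|^2+F(\psi)\,dx.
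\end{align*}
Of the hypotheses in \cite{GHK} we keep the following.
\begin{enumerate}[label=A\arabic{*}]
  \item\label{A1} The functions $\rho,\eta,m$ are continuous and lie between two positive
  constants. Moreover $\rho$ has a bounded continuous derivative.
  \item\label{A2} $F=F_++F_-$ with $F_\pm\in C^1(\mathbb R)$, $F_+$ convex and $F_-$ concave.
  \item\label{A3} $|F_\pm'(t)|\le C(1+|t|^{q-1})$, where $1\le q<\infty$, and $q\le4$ if $n=3$.
\end{enumerate}
Newton differentiability of $F_+'$ is not needed.

The inequalities of H\"older and Sobolev give, for $r>n$,
\begin{equation}\label{eq:bounds}
\begin{aligned}
  |a(b,v,w)|&\le C\|b\|_{L^r}\|v\|_{H^1}\|w\|_{H^1},\\
  |(v\cdot\nabla\psi,\Phi)|&\le C\|\nabla\psi\|\,\|v\|_{H^1}\|\Phi\|_{H^1}.
\end{aligned}
\end{equation}
By \ref{A3}, the embedding $H^1(\Omega)\subset L^q(\Omega)$ and dominated convergence,
$\psi\mapsto\int_\Omega F_+(\psi)\,dx$ is G\^ateaux differentiable on $H^1(\Omega)$. Its
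derivative is the bounded functional $(F_+'(\psi),\cdot)$.

\section{The time discrete and the fully discrete setting}\label{sec:scheme}
Fix a step size $\tau>0$ and data
\[
  \varphi^{k-1},\varphi^k\in H^1(\Omega),\qquad v^k\in H^1_0(\Omega)^n,\qquad
  \mu^k\in W^{1,r}(\Omega),\quad r>n.
\]
We may assume $r\le6$. With $\rho^k=\rho(\varphi^k)$, and likewise for $\rho^{k-1},\eta^k,m^k$, we
then have
\[
  b^k:=\rho^kv^k-\rho'(\varphi^k)m^k\nabla\mu^k\in L^r(\Omega)^n.
\]
Let $V\subset H^1_0(\Omega)^n$ and $W\subset H^1(\Omega)$ be closed subspaces with $1\in W$, and
let $\hat\varphi\in W$.

\medskip
\noindent\textbf{One time step}\\
The new values $(v,\mu,\varphi)=(v^{k+1},\mu^{k+1},\varphi^{k+1})\in V\times W\times W$ are
required to satisfy, for all $(w,\Phi,\Psi)\in V\times W\times W$,
\begin{align}
  \frac1{2\tau}\big(\rho^kv-\rho^{k-1}v^k+\rho^{k-1}(v-v^k),w\big)+a(b^k,v,w)\qquad&\nonumber\\
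  +(2\eta^kDv,Dw)-(\mu\nabla\varphi^k+\rho^kg,w)&=0,\label{eq:S1}\\
  \frac1\tau(\varphi-\hat\varphi,\Phi)+(v\cdot\nabla\varphi^k,\Phi)
  +(m^k\nabla\mu,\nabla\Phi)&=0,\label{eq:S2}\\
  \sigma\epsilon(\nabla\varphi,\nabla\Psi)+(F_+'(\varphi)+F_-'(\hat\varphi),\Psi)
  -(\mu,\Psi)&=0.\label{eq:S3}
\end{align}
The two schemes of \cite{GHK} are the following special cases.
\begin{itemize}
  \item \emph{Time discrete:} $V=\{v\in H^1_0(\Omega)^n\mid\Div v=0\}$, $W=H^1(\Omega)$ and
  $\hat\varphi=\varphi^k$.
  \item \emph{Fully discrete:} $W$ consists of the continuous piecewise linear functions on a mesh
  $\mathcal T^{k+1}$, and $V$ of the piecewise quadratic fields in $H^1_0(\Omega)^n$ whose
  divergence is orthogonal to $W$. The data are finite element functions on earlier meshes, and
  $\hat\varphi=\mathcal P^{k+1}\varphi^k$ is a projection of $\varphi^k$ to $W$.
\end{itemize}

\section{Unique solvability and energy inequalities}\label{sec:main}

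\subsection{An equation in Hilbert space}
The first theorem is a special case of the classical result on variational inequalities of the
second kind \cite[Ch.~I, Sec.~4]{Glowinski}. The map $P$ in its proof is, up to scaling, Moreau's
proximal map \cite{Moreau}. For iterative methods based on splitting into a gradient and a skew
part see also \cite{CW}.

\begin{theorem}\label{thm:abstract}
Let $X$ be a real Hilbert space with inner product $\langle\cdot,\cdot\rangle$ and norm
$|\cdot|$. Let $s$ be a bounded bilinear form on $X$ with $s(u,u)=0$ for all $u$, and let
$j:X\to\mathbb R$ be convex and G\^ateaux differentiable. Then exactly one $u\in X$ satisfies
\[
  \langle u,y\rangle+s(u,y)+j'(u)y=0\qquad\forall y\in X.
\]
\end{theorem}

\begin{proof}
By the Riesz representation theorem the equation reads $u+Su+\nabla j(u)=0$, where $S$ is linear
and bounded and $Su\perp u$. Put $\lambda=\|S\|^2$, and for $f\in X$ let
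\[
  I(u)=\tfrac{1+\lambda}{2}|u|^2+j(u)-\langle f,u\rangle.
\]
Since $j$ lies above its tangent planes, $I$ is bounded below and lower semicontinuous. Convexity
of $j$ and the parallelogram law give
\[
  \tfrac{1+\lambda}{4}|u_1-u_2|^2\le I(u_1)+I(u_2)-2I\big(\tfrac{u_1+u_2}{2}\big)
  \le I(u_1)+I(u_2)-2\inf I.
\]
Hence a minimizing sequence converges to a minimizer, which solves
\[
  (1+\lambda)u+\nabla j(u)=f.
\]
Subtract two such equations and test with $u_1-u_2$. As $\nabla j$ is monotone, we obtain
$(1+\lambda)|u_1-u_2|\le|f_1-f_2|$. So the solution $u=P(f)$ is unique, and $P$ has Lipschitz
constant $1/(1+\lambda)$.

The equation to be solved is equivalent to $u=P(\lambda u-Su)$. By Pythagoras,
\[
  |\lambda u-Su|^2=\lambda^2|u|^2+|Su|^2\le\lambda(1+\lambda)|u|^2.
\]
Thus $u\mapsto P(\lambda u-Su)$ has Lipschitz constant $\sqrt{\lambda/(1+\lambda)}<1$ and
therefore exactly one fixed point.
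\end{proof}

\subsection{Existence, uniqueness and stability for both schemes}

\begin{theorem}\label{thm:main}
For every $\tau>0$ and all data and spaces as in Section~\ref{sec:scheme}, the system
\eqref{eq:S1}--\eqref{eq:S3} has exactly one solution.
\end{theorem}

\begin{proof}
Put $z=\varphi-\hat\varphi$. For $u=(v,\mu,z)$ and $y=(w,\Phi,\Psi)$ in $Z=V\times W\times W$
define
\begin{align*}
  \langle u,y\rangle&=\tfrac12((\rho^k+\rho^{k-1})v,w)+\tau(2\eta^kDv,Dw)
    +\tau(m^k\nabla\mu,\nabla\Phi)+\sigma\epsilon(\nabla z,\nabla\Psi),\\
  s(u,y)&=\tau a(b^k,v,w)+(z+\tau v\cdot\nabla\varphi^k,\Phi)
    -(\Psi+\tau w\cdot\nabla\varphi^k,\mu),\\
  j(u)&=\int_\Omega F_+(\hat\varphi+z)\,dx+(F_-'(\hat\varphi),z)
    +\sigma\epsilon(\nabla\hat\varphi,\nabla z)-(\rho^{k-1}v^k+\tau\rho^kg,v).
\end{align*}
The form $s$ is skew, and it is bounded in the $H^1$ norm by \eqref{eq:bounds}. The functional $j$
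is convex and G\^ateaux differentiable, since all its terms except the first are linear and bounded.
Forming $\tau\,\eqref{eq:S1}+\tau\,\eqref{eq:S2}+\eqref{eq:S3}$, we see that the system is
equivalent to
\begin{equation}\label{eq:R}
  R(u,y):=\langle u,y\rangle+s(u,y)+j'(u)y=0\qquad\forall y\in Z.
\end{equation}

The form $\langle\cdot,\cdot\rangle$ vanishes on the constants $e_\mu=(0,1,0)$ and $e_z=(0,0,1)$,
so we split them off. Let
\[
  \ell(u)=(z+\tau v\cdot\nabla\varphi^k,1),\qquad
  X=\{u\in Z\mid \ell(u)=0,\ (\mu,1)=0\}.
\]
Then $\ell(e_\mu)=0$, $\ell(e_z)=|\Omega|$ and $Z=X\oplus\mathbb Re_\mu\oplus\mathbb Re_z$. On the
closed subspace $X$ we have $(\mu,1)=0$ and $|(z,1)|\le\tau\|\nabla\varphi^k\|\|v\|$. By \ref{A1}
and the inequalities of Korn and Poincar\'e, $\langle\cdot,\cdot\rangle$ is therefore an inner
product on $X$ whose norm is equivalent to the $H^1$ norm.

The definitions give, for $u,y\in Z$ and $\beta\in\mathbb R$,
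\[
  R(u,e_\mu)=\ell(u),\qquad R(u+\beta e_\mu,y)=R(u,y)-\beta\ell(y).
\]
By the first identity, \eqref{eq:R} holds for $y=e_\mu$ if and only if $u=u_0+\beta e_\mu$ with
$u_0\in X$ and $\beta\in\mathbb R$. By the second, the remaining tests $y\in X$ and $y=e_z$ then
read
\[
  R(u_0,y)=0\quad\forall y\in X,\qquad\qquad \beta|\Omega|=R(u_0,e_z).
\]
Theorem~\ref{thm:abstract} gives exactly one $u_0$, and the last equation gives exactly one $\beta$.
\end{proof}

The energy inequality is obtained by testing with the solution, as in \cite{GHK}.

\begin{theorem}\label{thm:energy}
The solution of \eqref{eq:S1}--\eqref{eq:S3} satisfies
\begin{equation}\label{eq:energy}
  \tfrac12(\rho^kv,v)+E(\varphi)+\mathcal D^k
  \le\tfrac12(\rho^{k-1}v^k,v^k)+E(\hat\varphi)+\tau(\rho^kg,v),
\end{equation}
where
\[
  \mathcal D^k=\int_\Omega\frac{\rho^{k-1}}2|v-v^k|^2
  +\frac{\sigma\epsilon}2|\nabla\varphi-\nabla\hat\varphi|^2
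  +2\tau\eta^k|Dv|^2+\tau m^k|\nabla\mu|^2\,dx.
\]
If in each of the consecutive steps $i=k,\dots,l-1$ the function $\hat\varphi$ of that step
satisfies $E(\hat\varphi)\le E(\varphi^i)$, then
\[
  \tfrac12(\rho^{l-1}v^l,v^l)+E(\varphi^l)+\sum_{i=k}^{l-1}\mathcal D^i
  \le\tfrac12(\rho^{k-1}v^k,v^k)+E(\varphi^k)+\tau\sum_{i=k}^{l-1}(\rho^ig,v^{i+1}).
\]
\end{theorem}

\begin{proof}
Take $y=u$ in \eqref{eq:R}. Since $s(u,u)=0$ and $j'(u)u\ge j(u)-j(0)$, we get
\[
  \langle u,u\rangle+j(u)\le j(0).
\]
This becomes \eqref{eq:energy} on inserting the pointwise relations
\begin{align*}
  \tfrac12(\rho^k+\rho^{k-1})|v|^2-\rho^{k-1}v^k\cdot v
   &=\tfrac12\rho^k|v|^2+\tfrac12\rho^{k-1}|v-v^k|^2-\tfrac12\rho^{k-1}|v^k|^2,\\
  |\nabla z|^2+\nabla\hat\varphi\cdot\nabla z
   &=\tfrac12|\nabla\varphi|^2+\tfrac12|\nabla z|^2-\tfrac12|\nabla\hat\varphi|^2,\\
  F_-'(\hat\varphi)z&\ge F_-(\varphi)-F_-(\hat\varphi).
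\end{align*}
Summing \eqref{eq:energy} over the steps gives the second assertion.
\end{proof}

\begin{remark}
~
\begin{itemize}
  \item In the fully discrete case, Theorems~\ref{thm:main} and \ref{thm:energy} give
  \cite[Thms.~2--5]{GHK}. The condition $E(\hat\varphi)\le E(\varphi^i)$ follows from
  \cite[Assumption~1]{GHK}. In the time discrete case they give the existence statement of
  \cite[Thm.~6]{GHK}, uniqueness, and \cite[Thm.~7]{GHK}. We have corrected two misprints: the
  factor $\frac12$ of the velocity increments is missing in Theorem~5 there, and the factor $\tau$
  of the gravity term in Theorem~7. Both factors are present in \cite[Thm.~3]{GHK}.
  \item The proof of \cite[Thm.~2]{GHK} also splits off constants, but it fixes the mean of
  $\varphi$ in advance by using $(v\cdot\nabla\varphi^k,1)=-(\Div v,\varphi^k)=0$. Discrete
  solenoidality ensures this if $\varphi^k\in W$, which may fail after coarsening. Keeping the
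  transport term in $\ell$ covers arbitrary changes of the mesh.
  \item No stability of $\mathcal P^{k+1}$ and no approximation property of the finite element
  spaces has been used.
\end{itemize}
\end{remark}

\section{Regularity in the time discrete setting}\label{sec:reg}
In \cite[Thm.~6]{GHK} it is also asserted that $\varphi^{k+1},\mu^{k+1}\in H^2(\Omega)$, by an
appeal to regularity for the Laplacian. The later paper \cite[Sec.~3]{GHKcontrol} states this for a
convex polygonal or polyhedral domain and constant mobility, and for $\mu^{k+1}$ it requires
$\varphi^k\in W^{1,3}(\Omega)$. We follow that argument and add a step which allows variable
mobility.

Let $H^2_N$ be the space of functions in $H^2(\Omega)$ with vanishing normal derivative. We use the
following result \cite[Thms.~2.4.2.7 and 3.2.1.3]{Grisvard}: if $\Omega$ is of class $C^{1,1}$ or
convex, then
\begin{equation}\label{eq:iso}
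  1-\Delta:H^2_N\to L^2(\Omega)\quad\text{is an isomorphism.}
\end{equation}

\begin{theorem}\label{thm:reg}
Let $\Omega$ be of class $C^{1,1}$ or convex, and let $(v,\mu,\varphi)$ solve the time discrete
system. Then $\varphi\in H^2(\Omega)$. If in addition $m$ is Lipschitz continuous and
$\varphi^k\in W^{1,3}(\Omega)$, then $\mu\in H^2(\Omega)$.
\end{theorem}

\begin{proof}
By \ref{A3} and Sobolev embedding, $\mu-F_+'(\varphi)-F_-'(\varphi^k)\in L^2(\Omega)$. So
\eqref{eq:S3} and \eqref{eq:iso} give $\varphi\in H^2_N$.

Under the additional hypotheses $f=(\varphi-\varphi^k)/\tau+v\cdot\nabla\varphi^k$ lies in
$L^2(\Omega)$, because $v\in L^6(\Omega)^n$. For constant $m$ the claim now follows from
\eqref{eq:S2} and \eqref{eq:iso}. In general let $c=\nabla m^k/m^k\in L^3(\Omega)^n$ and
\[
  L:H^2_N\to L^2(\Omega),\qquad L\psi=\psi-\Delta\psi-c\cdot\nabla\psi.
\]
The operator $\psi\mapsto c\cdot\nabla\psi$ has norm at most $C\|c\|_{L^3}$. It is compact for
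bounded $c$ by Rellich's theorem, and hence for every $c\in L^3(\Omega)^n$. For
$\Phi\in H^1(\Omega)$ we have $m^k\Phi\in H^1(\Omega)$, and integration by parts yields
\[
  (L\psi,m^k\Phi)=(m^k\psi,\Phi)+(m^k\nabla\psi,\nabla\Phi).
\]
Thus $L$ is injective, and by \eqref{eq:iso} and the Fredholm alternative it is onto. Choose
$\psi\in H^2_N$ with $L\psi=\mu-f/m^k$. The last identity and \eqref{eq:S2} give
$(m^k(\psi-\mu),\Phi)+(m^k\nabla(\psi-\mu),\nabla\Phi)=0$ for all $\Phi$. Hence $\mu=\psi$.
\end{proof}

Since $H^2(\Omega)\subset W^{1,6}(\Omega)$, the new values again satisfy the hypotheses on
$\varphi^k$ and $\mu^k$. The time discrete scheme can therefore be continued for any number of steps.

\begin{remark}
Neither the hypothesis on $\Omega$ nor that on $m$ can simply be omitted. In both examples below,
$F_\pm=0$, $g=0$, $v^k=0$, $\mu^k=0$ and $\varphi^{k-1}=\varphi^k$, and the assumptions A1--A4 of
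\cite{GHK} hold.
\begin{itemize}
  \item Let $m=1$, and let $\Omega$ be the plane sector $0<|x|<1$, $0<\theta<3\pi/2$. Take the
  Neumann eigenfunction $\varphi^k=\mathrm J_{2/3}(\omega|x|)\cos(2\theta/3)$, where $\omega>0$ is
  a critical point of the Bessel function $\mathrm J_{2/3}$. It behaves like $|x|^{2/3}$ at the
  corner, so it lies in $H^1(\Omega)\setminus H^2(\Omega)$. Since $\varphi^k\nabla\varphi^k$ is a
  gradient, the solution is
  \[
    v=0,\qquad \varphi=\frac{\varphi^k}{1+\tau\sigma\epsilon\omega^4},\qquad
    \mu=\sigma\epsilon\omega^2\varphi.
  \]
  Thus $\varphi,\mu\notin H^2(\Omega)$.
  \item Let $\Omega=(0,1)^n$ and $\varphi^k=x_1$, and let $m$ satisfy \ref{A1} and be nowhere
  differentiable. Apply Theorem~\ref{thm:main} with $\hat\varphi=\varphi^k$, $V=\{0\}$ and $W$ the
  $H^1$ functions of $x_1$ alone. The result $(0,\mu,\varphi)$ solves the time discrete system,
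  because $\mu\nabla\varphi^k$ is a gradient and $\Phi,\Psi$ may be averaged over the other
  variables. By \eqref{eq:S2}, $(m\mu')'=(\varphi-x_1)/\tau$, so $m\mu'$ is of class $C^1$.
  Suppose that $\mu\in H^2(\Omega)$. Then $m=(m\mu')/\mu'$ is differentiable almost everywhere on
  the open set $\{\mu'\ne0\}$, so this set is empty. Hence $\mu$ is constant and $\varphi=x_1$. Now
  \eqref{eq:S3} with $\Psi=x_1-\frac12$ gives $\sigma\epsilon=0$, a contradiction.
\end{itemize}
We do not claim that the condition $\varphi^k\in W^{1,3}(\Omega)$, taken over from
\cite{GHKcontrol}, is optimal.
\end{remark}

\section{Conclusion}
Once two constants are split off, a step of the scheme of \cite{GHK} is an equation for the sum of
the identity, a bounded skew operator and a convex gradient. One contraction gives existence and
uniqueness, in finite and infinite dimensions alike, and testing with the solution gives the energy
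inequality. Beyond the inequalities of Sobolev, Korn and Poincar\'e, the proof rests only on the
Riesz representation theorem, the parallelogram law and Banach's fixed point theorem.

\end{document}
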